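\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title[Semi-Streaming Coloring up to the Molloy--Reed Threshold]{A Second Pass Suffices: Semi-Streaming Coloring up to the Molloy--Reed Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Molloy and Reed showed that $(\Delta-k)$-colorability is a local property for $k$ up to about $\sqrt\Delta$. Flin and Halld\'orsson showed that finding such a coloring in one streaming pass takes $\Omega(nk)$ space. We give a two-pass algorithm that uses $\Ot(n)$ space and finds a $(\Delta-k)$-coloring, whenever one exists, for every $k\le\sqrt\Delta-O(1)$. We also prove that further passes do not move this threshold: for $\sqrt\Delta\le k\le \Delta/2$, every $p$-pass algorithm needs $\Omega(n(k-\sqrt\Delta)/(p\log\Delta))$ space.
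\end{abstract}
\maketitle

\section{Introduction}

A semi-streaming algorithm reads the edges of an $n$-vertex graph in adversarial order, in one or a few passes, and keeps $\Ot(n)=n\polylog n$ bits. This paper asks how far below the maximum degree $\Delta$ such an algorithm can go while still coloring optimally. We determine the answer up to an additive polylogarithmic term.

\paragraph{Coloring With $\Delta+1$, $\Delta$ or $\Delta-1$ Colors.}
So far, progress has come one color at a time. Assadi, Chen and Khanna \cite{ACK19} reached $\Delta+1$ colors by palette sparsification: each vertex samples a few colors, and an edge is stored only if its endpoints share one. Assadi, Kumar and Mittal \cite{AKM23} added sparse recovery and obtained Brooks' theorem, with $\Delta$ colors. Flin and Halld\'orsson \cite{FH26} obtained Reed's theorem \cite{Ree99}, with $\Delta-1$ colors. All three algorithms make one pass.

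\paragraph{The Molloy--Reed Threshold.}
Graph theory goes much further. Let $k_\Delta$ be the largest integer with $(k_\Delta+1)(k_\Delta+2)\le\Delta$, so that $k_\Delta=\sqrt\Delta-O(1)$. Molloy and Reed \cite{MR14} proved that, for large $\Delta$ and $k<k_\Delta$, one can decide $(\Delta-k)$-colorability by inspecting each neighborhood separately. For $k>k_\Delta$ and at least three colors, the problem is NP-complete even when $\Delta$ is fixed \cite{EHK98}. The same threshold separates fast from slow distributed algorithms \cite{BE19,FHJM26}.

Assadi and Yazdanyar \cite{AY26} asked for sublinear algorithms in this range. Flin and Halld\'orsson \cite{FH26} proved that one pass requires $\Omega(n(k+1))$ space, and asked whether $n\cdot\mathrm{poly}(k,\log n)$ space is enough. Their bound rules out one-pass semi-streaming algorithms for all but polylogarithmically many values of $k$. It leaves the following question open.
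\begin{quote}
\emph{Can a semi-streaming algorithm with a few passes reach the Molloy--Reed threshold? Can it go beyond?}
\end{quote}

\subsection{Our Contributions}
With a second pass, the dependence on $k$ disappears.

\begin{theorem}\label{thm:upper}
There are an absolute constant $\kappa$ and a randomized two-pass algorithm using $\Ot(n)$ bits with the following property. Given any graph $G$ of maximum degree $\Delta$, with high probability it outputs a proper coloring with at most
\[
\max\bigl\{\chi(G),\ \lceil\Delta-\sqrt\Delta+\kappa\rceil\bigr\}
\]
colors. In particular, for every integer $k\le\sqrt\Delta-\kappa$, it decides whether $G$ is $(\Delta-k)$-colorable, and finds such a coloring if there is one.
\end{theorem}

By the lower bound of \cite{FH26}, two passes is optimal. The algorithm does not need to know $\Delta$. As in \cite{AKM23,FH26}, each edge appears once per pass. We do not bound the running time, since the task is NP-hard: joining an $m$-vertex graph $H$ to $K_{4m^2}$ gives a graph whose optimal coloring is covered by Theorem~\ref{thm:upper} and reveals $\chi(H)$.

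\paragraph{Above the Threshold.}
Our second result shows that additional passes do not extend the range.

\begin{theorem}\label{thm:lower}
Let $\Delta$ be sufficiently large, $n\ge\Delta^2$, and $\sqrt\Delta\le k\le\Delta/2$. Every randomized $p$-pass algorithm that decides, with probability $2/3$, whether an $n$-vertex graph of maximum degree $\Delta$ is $(\Delta-k)$-colorable uses
\[
\Omega\left(\frac{n\,(k-\sqrt\Delta+1)}{p\log\Delta}\right)
\]
bits. The same bound holds for finding a $(\Delta-k)$-coloring of a graph that is promised to have one.
\end{theorem}

Thus two semi-streaming passes suffice at $k=\sqrt\Delta-\kappa$, while $\sqrt\Delta/\polylog n$ passes are necessary at $k=2\sqrt\Delta$. With polylogarithmically many passes, the largest attainable $k$ lies between $\sqrt\Delta-O(1)$ and $\sqrt\Delta+\polylog n$. Earlier lower bounds for the chromatic number \cite{ACKP21,ASY26} do not tie the number of colors to $\Delta$, and so do not locate this transition. We leave open the last $O(1)$ values of $k$ below $k_\Delta$, and the exact space complexity above the threshold.

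\subsection{Organization of the Paper}
Section~\ref{sec:tech} explains the ideas and their sources, and Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:stream} describes the two passes. Section~\ref{sec:color} constructs the coloring and proves Theorem~\ref{thm:upper}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

\section{Technical Introduction}\label{sec:tech}

Write $q=\Delta-k$, with $k$ close to $\sqrt\Delta$.

\paragraph{Where $\sqrt\Delta$ Comes From.}
A vertex with sufficiently many anti-edges in its neighborhood can save $k$ colors by a random color trial. All other vertices lie in \emph{almost-cliques} with $O(k\Delta)$ outgoing edges. In an almost-clique with more than $q$ vertices, some vertices must share colors. We partition it into $q$ independent \emph{classes} and contract each class. For a suitable partition, each class has at most about $k^2$ outgoing edges. If $k^2$ is a little below $\Delta$, the contracted classes can be colored greedily.

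We have room for $\Ot(\Delta)=\Ot(k^2)$ bits per almost-clique. This is enough to find the classes, but not to store the outgoing edges. The first pass finds the almost-cliques and the second finds the classes. The difficulty is that the second pass must also gather the edges needed to color classes that it does not yet know.

\paragraph{Shared Palettes.}
The members of a class need a common color, so independent lists do not work. Instead, each almost-clique samples one palette of $\Ot(\sqrt\Delta)$ colors for all its vertices. If these colors were sampled individually, most pairs of palettes would intersect. We cut the color set into about $\sqrt\Delta$ fixed blocks and sample whole blocks. Two palettes then meet with probability $\Ot(1/\sqrt\Delta)$, which cancels the $\sqrt\Delta$ outgoing edges per vertex.

\paragraph{Giants.}
A class with nearly $\Delta$ outgoing edges, which we call a \emph{giant}, may have only $O(\sqrt\Delta)$ available colors, and a random palette can miss all of them. We show that giants can be located before the classes are known. In an almost-clique containing a giant, the neighborhoods of its members are far from the almost-clique in Hamming distance, while almost all other neighborhoods are much closer. The first pass estimates these distances. The second pass can then store every outgoing edge of every giant.

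\paragraph{Keeping the Cores Colorable.}
Most vertices of an almost-clique form its \emph{core}, which we color last by a perfect matching between vertices and colors. For this to work, no color may be blocked on nearly the whole core. We force distinct colors on the \emph{friends} of the almost-clique, that is, on the outside vertices and classes with many edges into it. A giant that sends most of its edges there is merged with one of its non-neighbors there. The remaining neighbors are colored randomly enough that they block little.

\paragraph{The Lower Bound.}
When $k^2>\Delta$, cliques can simulate vertices of arbitrarily large degree. Using $O(\log\Delta)$ such vertices, a coloring can point at any vertex of a $q$-clique. This lets us encode $\Omega(k\Delta)$ coordinates of set disjointness in the edges between three cliques.

\paragraph{Comparison With Earlier Work.}
The dense decomposition is due to Reed \cite{Ree98}, with streaming versions in \cite{ACK19,AW22}. Contracting the classes of an extremal partition and adding edges between friends are ideas of Molloy and Reed \cite{MR14}. We prove the versions we need and do not use their theorem. Anti-edges are sampled by the method of Chitnis et al.\ \cite{CCE16}, and list sizes follow the asymmetric scheme of \cite{AY26}. Coloring a vertex whose edges are known from the list of a non-neighbor goes back to \cite{AKM23,FH26}, as do the terms core and friend. The lower bound uses the degree-reduction gadget of \cite{EHK98,MR14}, and binary addressing in the spirit of \cite{ACKP21}. The main new ingredients are the block palettes, the early detection of giants, and the reduction from disjointness just above the threshold.

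\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
We write $[m]=\{1,\dots,m\}$, and $N(v)$ and $N[v]$ for open and closed neighborhoods. For sets $X,Y$, let $d(X,Y)=|X\triangle Y|$. An \emph{anti-edge} is a pair of distinct non-adjacent vertices. ``With high probability'' (w.h.p.) means with probability at least $1-n^{-c}$ for any desired constant $c$. We assume that $n$ is large, and we take union bounds over polynomially many events without comment.

\subsection{Sketches}
\begin{proposition}\label{prop:sketch}
The following data structures exist.
\begin{enumerate}[label=(\alph*)]
\item \emph{Distance sketch} \cite{AMS99}. A random linear map, stored in $\polylog n$ bits, sends the indicator vector of a subset of $[n]$ to $\polylog n$ bits. For sets $X,Y$ independent of the map, their images w.h.p.\ yield an estimate between $0.9\,d(X,Y)$ and $1.1\,d(X,Y)$.
\item \emph{$\ell_0$-sampler} \cite{JST11}. For a subset of a polynomial-size universe given by insertions and deletions, $\polylog n$ bits suffice to return w.h.p.\ an element of the final set, or to report that it is empty.
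\item \emph{Frequent items} \cite{MG82}. For a stream of $m$ items, a deterministic algorithm with $\lambda$ counters estimates every frequency from below, with additive error at most $m/\lambda$.
\end{enumerate}
\end{proposition}

\subsection{Concentration}
We use the Chernoff bound in its standard adaptive form.

\begin{lemma}\label{lem:chernoff}
Let $X_1,\dots,X_m\in[0,b]$ be adapted to a filtration, and let $\mu_i$ be the expectation of $X_i$ given the first $i-1$ steps. For every $\mu>0$,
\[
\Pr\Bigl[\sum X_i\ge2\mu,\ \sum\mu_i\le\mu\Bigr]\le e^{-\mu/(3b)},\qquad
\Pr\Bigl[\sum X_i\le\frac\mu2,\ \sum\mu_i\ge\mu\Bigr]\le e^{-\mu/(8b)}.
\]
\end{lemma}
\begin{proof}
Scale so that $b=1$. By convexity, $\exp(t\sum X_i-(e^t-1)\sum\mu_i)$ has expectation at most $1$. Apply Markov's inequality with $t=\ln2$ and with $t=-\ln2$.
\end{proof}

\section{The Streaming Algorithm}\label{sec:stream}

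\paragraph{Parameters.}
Let $c_1\ge1$ be the constant chosen in Lemma~\ref{lem:acd}, and set
\[
s=\sqrt\Delta,\quad \sigma=10^5s,\quad \tau=\lceil c_1s\rceil,\quad \delta=10^{-4},\quad \kappa=64c_1/\delta,\quad \lambda=\lceil\log^2n\rceil .
\]
Note that $\kappa s\ge32\tau/\delta$.

\paragraph{Assumption on $\Delta$.}
The first pass counts degrees, so $\Delta$ is known when it ends. If $\Delta<\log^{12}n$, the second pass stores the graph, and we color it optimally by exhaustive search. We may therefore assume $\Delta\ge\log^{12}n$. This gives $\tau\lambda^2\log\Delta=o(\Delta)$.

\subsection{The First Pass: Almost-Cliques}
Call $v$ \emph{sparse} if $N(v)$ spans at most $\binom\Delta2-\sigma\Delta$ edges. For a vertex $v$ of an almost-clique $C$, write
\[
a(v)=|C\setminus N[v]|,\qquad e(v)=|N(v)\setminus C|,\qquad f(v)=a(v)+e(v)=d(N[v],C).
\]
For $S\subseteq C$, let $e(S)=\sum_{v\in S}e(v)$.

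\begin{lemma}\label{lem:acd}
One pass and $\Ot(n)$ bits suffice to find, w.h.p., disjoint vertex sets, called \emph{almost-cliques}, and estimates $\hat f(v)\in[0.9f(v),1.1f(v)]$ for their vertices, with the following properties.
\begin{enumerate}[label=\textup{(D\arabic*)}]
\item Every vertex outside all almost-cliques is sparse.
\item Each almost-clique $C$ has $\bigl||C|-\Delta\bigr|\le\tau$ and $\sum_{v\in C}f(v)\le\tau\Delta$.
\item Every $v\in C$ has $f(v)\le\Delta/1000$.
\item Every $v\notin C$ has at least $\delta\Delta$ non-neighbors in $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Maintain two independent distance sketches of each $N[v]$, giving estimators $d_1$ and $d_2$. After the pass, let $C_v=\{u:d_1(N[u],N[v])\le\Delta/2000\}$. These sets are independent of the second sketch, so w.h.p.\ all estimates below are accurate. Call $v$ a \emph{center} if
\[
\bigl||C_v|-\Delta\bigr|\le\tau,\qquad d_2(N[v],C_v)\le\tau,\qquad \sum_{u\in C_v}d_2(N[u],C_v)\le0.9\tau\Delta .
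\]
Greedily choose a maximal family of disjoint sets $C_v$ with $v$ a center. These are the almost-cliques, and $d_2$ provides $\hat f$. Property (D2) is immediate.

Members $u$ of $C_v$ have $d(N[u],N[v])\le\Delta/1800$, and non-members have $d(N[u],N[v])>\Delta/2200$. For a center, $d(N[v],C_v)\le2\tau$, which gives (D3). It also gives $d(N[u],C_v)\ge\Delta/2200-2\tau$ for a non-member $u$. Since $|N[u]|\le|C_v|+\tau+1$, we get $|C_v\setminus N[u]|\ge\Delta/4400-O(\tau)$, which is (D4).

For (D1), suppose that $v$ is not sparse, and let $X=N[v]$. Then $|X|\ge\Delta-3\sigma$, and $X$ contains at most $\sigma\Delta$ anti-edges. At most $\Delta(\Delta+1)-2\bigl(\binom\Delta2-\sigma\Delta\bigr)\le3\sigma\Delta$ edges leave $X$. Hence
\begin{equation}\label{eq:dense}
\sum_{u\in X}d(N[u],X)\le5\sigma\Delta .
\end{equation}
Each vertex of $X\setminus C_v$ contributes more than $\Delta/2200$ to this sum. Each vertex of $C_v\setminus X$ has at least $\Delta/2$ edges into $X$. So $d(X,C_v)=O(\sigma)$, and \eqref{eq:dense} gives $\sum_{u\in C_v}d(N[u],C_v)=O(\sigma\Delta)$. These implied constants do not depend on $c_1$, so $v$ is a center if $c_1$ is large enough.

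By maximality, $C_v$ meets a chosen set $C_w$. Then $d(X,N[w])\le\Delta/900$, so $|X\cap C_w|\ge\Delta/2$. Averaging \eqref{eq:dense} and (D2) over $X\cap C_w$ yields a vertex $u$ with $d(N[u],X)+d(N[u],C_w)=O(s)$. Thus $d(N[v],N[w])=O(s)$, and so $v\in C_w$.
\end{proof}

The rest of this section concerns the second pass. Note that there are $O(n/\Delta)$ almost-cliques.

\subsection{Sampling Anti-Edges}
Fix an almost-clique $C$, let $B$ be the complement of $G[C]$, and put $\rho=2\tau$. We view $B$ as a dynamic stream: all pairs of $C$ are inserted before the pass, and a pair is deleted when it arrives as an edge.

Repeat the following $O(\log n)$ times independently. Assign each vertex of $C$ to one of $1000\rho$ buckets at random. For each pair of distinct buckets, use an $\ell_0$-sampler to obtain one edge of $B$ between them, if there is one. Let $B'\subseteq B$ consist of all edges obtained. This uses $\Ot(\rho^2+|C|)=\Ot(\Delta)$ bits. The analysis follows \cite{CCE16}.

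\begin{lemma}\label{lem:anti}
W.h.p., $B'$ has a matching of size $\rho$, or both of the following hold.
\begin{enumerate}[label=(\roman*)]
\item Every anti-edge $uv$ of $C$ with $a(u),a(v)\le8\rho$ belongs to $B'$.
\item Every $u\in C$ with $a(u)>8\rho$ has degree at least $2\rho$ in $B'$.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to show that a single repetition achieves each conclusion with probability at least $1/2$. Say that a vertex is \emph{alone in $Y$} if no other vertex of $Y$ shares its bucket. If $|Y|\le20\rho$, this fails with probability at most $1/50$.

Suppose first that $B$ has a matching of size $2\rho$, with vertex set $Y$. By Markov's inequality, with probability at least $1/2$, at least $\rho$ of its edges have both endpoints alone in $Y$. The corresponding pairs of buckets are disjoint, so their samplers return a matching.

Otherwise, $B$ has a vertex cover $X$ of size at most $4\rho$. For (i), let $Y=X\cup N_B(u)\cup N_B(v)$. Suppose that $u$ and $v$ are both alone in $Y$. Any edge of $B$ between their buckets has an endpoint in $X$, which must be $u$ or $v$. Its other endpoint then lies in $Y$, so the edge is $uv$.

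For (ii), note that $u\in X$. Let $Y$ consist of $X$ and $4\rho$ neighbors of $u$ in $B$ outside $X$. By Markov's inequality, with probability at least $1/2$, the vertex $u$ and at least $2\rho$ of these neighbors are alone in $Y$. Every edge of $B$ between the bucket of $u$ and the bucket of such a neighbor contains $u$.
\end{proof}

\subsection{Partitioning the Almost-Cliques}
Call $v\in C$ a \emph{suspect} if $s/2\le\hat f(v)\le4s$. If $C$ has at most $3s$ suspects, they are \emph{watched}; otherwise no vertex of $C$ is watched. The watched vertices are known before the second pass. During that pass, we store all edges that leave $C$ from a watched vertex, which is at most $15\Delta$ edges per almost-clique. We also count $e(v)$ for every $v\in C$.

\begin{definition}
A partition of $C$ into $\min\{q,|C|\}$ nonempty \emph{classes} is \emph{$q$-admissible} if every class $S$ satisfies the following.
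\begin{enumerate}[label=\textup{(A\arabic*)}]
\item $S$ is a clique of $B'$, and hence independent in $G$.
\item $e(S)\le\Delta-\kappa s$.
\item If $e(S)>0.99\Delta$, in which case $S$ is called a \emph{giant}, then every vertex of $S$ is watched.
\end{enumerate}
\end{definition}

Admissibility can be checked from the stored data. The next lemma is the structural basis of the algorithm.

\begin{lemma}\label{lem:partition}
Assume the conclusions of Lemmas~\ref{lem:acd} and~\ref{lem:anti}. If $\Delta-s+\kappa\le q\le\Delta+1$ and $G[C]$ is $q$-colorable, then $C$ has a $q$-admissible partition.
\end{lemma}
\begin{proof}
By (D3), classes of size at most two satisfy (A2) and are not giants. So we may assume that $r=|C|-q$ is positive. By (D2), $r\le\tau+s\le\rho$. If $B'$ has a matching of size $\rho$, we take $r$ of its edges as classes and leave the other vertices as singletons. We may therefore assume (i) and (ii) of Lemma~\ref{lem:anti}.

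Put $k=\Delta-q$ and $j=|C|-\Delta-1$, so that $r=k+1+j$. Since degrees are at most $\Delta$,
\begin{equation}\label{eq:ea}
e(v)\le a(v)-j\qquad\text{for all }v\in C.
\end{equation}
Among the partitions of $C$ into $q$ nonempty independent sets, choose one that maximizes the number $m$ of non-singleton classes. These classes cover $r+m\le2r$ vertices. We first prove (A2) and (A3) for this partition, and then modify it to obtain (A1).

\emph{Proof of (A2).} Let $S$ be a class with $|S|\ge3$, let $\{z\}$ be any singleton class, and let $x\in C$ be a non-neighbor of $z$. We claim that the class of $x$ is a pair $\{x,y\}$, and that $y$ is adjacent to all of $S$. Indeed, each alternative allows us to increase $m$ while keeping $q$ classes:
\begin{itemize}
\item If $x$ is a singleton, join it to $z$ and split one vertex off $S$.
\item If the class of $x$ has at least three vertices, move $x$ to $z$.
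\item If the class of $x$ is $\{x,y\}$ and $y$ is not adjacent to some $v\in S$, replace $\{z\}$, $\{x,y\}$, $S$ by $\{z,x\}$, $\{y,v\}$, $S\setminus\{v\}$.
\end{itemize}
So every $v\in S$ is adjacent to all singletons, and to at least $a(z)$ distinct vertices in pairs. Therefore $a(v)\le r+m-1-a(z)$, and \eqref{eq:ea} gives $e(v)\le k+m-a(z)$. Also $|S|\le r-m+2$, because $\sum(|S'|-1)=r$ over all classes $S'$. With $e^*=\max_{v\in S}e(v)$, we obtain
\begin{equation}\label{eq:key}
|S|+e^*\le2k+3-(a(z)-j).
\end{equation}
By \eqref{eq:ea}, $a(z)-j\ge0$. Hence $e(S)\le|S|e^*\le(k+3/2)^2\le(s-\kappa+3/2)^2\le\Delta-\kappa s$.

\emph{Proof of (A3).} Suppose that $S$ is a giant, so $|S|e^*>0.99s^2$. Then $|S|+e^*\ge1.98s$. Since $2k+3\le2s$, inequality \eqref{eq:key} shows that $|S|$ and $e^*$ both lie in $[0.9s,1.1s]$, and that $a(z)-j\le0.02s$ for every singleton $z$.

There are at least $\Delta/2$ singletons, and each has at least $j$ non-neighbors in $C$. These non-neighbors lie among the at most $2r$ vertices of non-singleton classes. By (D3), $j\Delta/2\le2r\Delta/1000$. As $r\le s+j$, this gives $j\le0.01s$ and $r\le1.01s$.

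Every singleton $z$ thus has $f(z)\le2(a(z)-j)+j\le0.05s$ and is not a suspect. So $C$ has at most $2r\le3s$ suspects. Every $v\in S$ has $0.8s\le|S|-1\le f(v)\le2r+e^*\le3.2s$. It is therefore a suspect, and it is watched.

\emph{Obtaining (A1).} Vertices in classes of size at least three have $a(v)\le2r\le8\rho$. By (i), these classes are cliques of $B'$. The same holds for every pair whose two vertices have $a(v)\le8\rho$. In each remaining pair, keep one vertex with $a(v)>8\rho$ and release the other as a singleton. Now give the kept vertices new mates along edges of $B'$, one at a time. At any time, fewer than $2r\le2\rho$ vertices are kept or lie in non-singleton classes, so (ii) always provides a free mate. The number of classes is $q$ again, and the classes of size at least three are unchanged.
\end{proof}

\subsection{Palette Sampling}
Before the second pass, we make the following independent choices.
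\begin{itemize}
\item Each vertex $v$, with probability $1/20$, picks a uniform \emph{trial color} in $[\Delta+1]$.
\item Each vertex $v$ picks a uniform \emph{rank} $t_v\in[\Delta]$. It then forms a \emph{list} $L(v)$, including each color of $[\Delta+1]$ independently with probability $\lambda^2/\max\{s,t_v\}$. This probability is always at least $\lambda^2/\Delta$.
\item Cut $[\Delta+1]$ into at most $2s$ fixed \emph{blocks} of size at most $s$. Each almost-clique $C$ forms a \emph{palette} $P_C$, including each block independently with probability $\lambda^2/s$.
\end{itemize}
Let $L^+(v)$ be $L(v)$ together with the trial color. Averaging over $t_v$ shows that every color $c$ satisfies
\begin{equation}\label{eq:list}
\Pr[c\in L^+(v)]\le2\lambda^2\ln\Delta/\Delta .
\end{equation}
Let $\Pi(v)=L^+(v)\cup P_C$ if $v$ lies in an almost-clique $C$, and $\Pi(v)=L^+(v)$ otherwise. We store each edge $uv$ that is not inside an almost-clique and has $\Pi(u)\cap\Pi(v)\ne\emptyset$.

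\begin{lemma}\label{lem:space}
The lists, palettes and stored edges occupy $\Ot(n)$ bits in expectation.
\end{lemma}
\begin{proof}
A list has $\Ot(1)$ colors and a palette has $\Ot(1)$ blocks in expectation. By \eqref{eq:list}, the sets $L^+$ of two vertices meet with probability $\Ot(1/\Delta)$. A palette meets such a set, or another palette, with probability $\Ot(1/s)$. Palettes matter only for edges that leave an almost-clique. By (D2), there are $O(n\tau)=O(ns)$ such edges.
\end{proof}

To get a worst-case space bound, run $O(\log n)$ independent copies of this subsection, and discard any copy that exceeds twice the bound of Lemma~\ref{lem:space}. W.h.p.\ some copy survives. We will show that a copy that is never discarded succeeds w.h.p., so w.h.p.\ every survivor succeeds. From now on we analyze a single copy.

\subsection{Summary of the Stored Information}
We keep one more structure. Each vertex $v$ runs the frequent-items algorithm with $\lambda$ counters. For each edge from $v$ into an almost-clique that does not contain $v$, it feeds in the name of that almost-clique.

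After the two passes, we hold the almost-cliques, the graphs $B'$, the numbers $e(v)$, the outgoing edges of watched vertices, the frequent-items counters, and the sampled colors with their conflicting edges. The total is $\Ot(n)$ bits.

\section{The Coloring Algorithm}\label{sec:color}

Let $q$ be the least integer that is at least $\Delta-s+\kappa$ and for which every almost-clique has a $q$-admissible partition. Find $q$ and these partitions by exhaustive search. By Lemma~\ref{lem:partition},
\[
q\le\max\{\chi(G),\lceil\Delta-s+\kappa\rceil\}\le\Delta+1 .
\]
It remains to color $G$ from $[q]$. We will use repeatedly that each almost-clique has at most $2\tau$ non-singleton classes, covering at most $4\tau$ vertices.

\paragraph{Overview.}
Step~1 contracts vertices into \emph{nodes} and adds some constraints. It does not use the trial colors, ranks, lists or palettes, and we condition on its outcome. Steps~2--5 color all nodes outside the cores, and Step~6 colors the cores. If a step cannot proceed as described, the algorithm stops and fails.

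\subsection{Step 1: Contraction}
Call a giant $S$ a \emph{dominator} of an almost-clique $C'$, other than its own, if more than $\Delta/2$ edges join $S$ to $C'$. We can recognize dominators because giants are watched. By (A2), a giant dominates at most one almost-clique. By (D2), an almost-clique has at most $2\tau$ dominators.

By (A2) and (D2), at least $\kappa s-\tau>6\tau$ vertices of $C'$ have no neighbor in $S$. We can therefore greedily give each dominator $S$ of $C'$ its own \emph{partner}: a singleton class $\{z\}\subseteq C'$ with no neighbor in $S$. Merge each dominator with its partner into a \emph{couple}.

The \emph{nodes} are the couples, the remaining classes, and the single vertices outside the almost-cliques. They partition the vertices of $G$ into independent sets. A node \emph{belongs to} each almost-clique that it intersects. So a couple belongs to two almost-cliques, and at most $q$ nodes belong to any one. Let $\out(y)$ be the number of edges from a node $y$ to vertices outside the almost-cliques to which $y$ belongs. The following table lists the five kinds of nodes.

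\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Node & Bound on $\out(y)$ & Colored in\\ \hline
Outside vertex & $\Delta$ & Step 2, or Step 5 if a friend\\
Free giant (not a dominator) & $\Delta-\kappa s$ & Step 3\\
Ordinary class (size $\ge2$, not a giant) & $0.99\Delta$ & Step 4\\
Couple & $0.51\Delta$ & Step 5\\
Singleton class (not a partner) & $\Delta/1000$ & Step 6, or Step 5 if a friend\\ \hline
\end{tabular}
\end{center}

If $y$ does not belong to $C$, let $w_C(y)$ be the number of edges between $y$ and $C$. By (D2), $\sum_yw_C(y)\le\tau\Delta$. The vertices of $y$ fed at most $2\Delta$ items in total to their frequent-items counters. Adding their estimates therefore approximates $w_C(y)$ from below, within $2\Delta/\lambda$. Call $y$ a \emph{friend} of $C$ if this estimate is at least $\Delta/\lambda$. Then
\begin{equation}\label{eq:friend}
w_C(y)\ge\Delta/\lambda\ \text{ for friends of $C$},\qquad w_C(y)\le3\Delta/\lambda\ \text{ for non-friends}.
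\end{equation}
In particular, $C$ has at most $\tau\lambda$ friends.

The \emph{core} $Q_C$ consists of the singleton classes of $C$ that are not partners and are not friends of any almost-clique. By (D2) and \eqref{eq:friend}, at most $\tau\lambda$ singletons of $C$ are friends. Hence
\begin{equation}\label{eq:core}
|C\setminus Q_C|\le4\tau+2\tau+\tau\lambda\le2\tau\lambda .
\end{equation}

Define a graph $G^*$ on the nodes. Two nodes are adjacent if an edge of $G$ joins them, if they belong to a common almost-clique, or if they are friends of a common almost-clique. A proper coloring of $G^*$ gives a proper coloring of $G$. A color in $[q]$ is \emph{available} to a node if none of its neighbors in $G^*$ currently has it. Call two nodes \emph{foreign} if they belong to no common almost-clique.

\begin{lemma}\label{lem:degree}
In $G^*$, a node $y$ has at most $\out(y)$ foreign neighbors outside the cores. If $y$ is a friend, it has at most $\out(y)-\Delta/(2\lambda)$ of them.
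\end{lemma}
\begin{proof}
Each such neighbor is reached by one of the edges counted in $\out(y)$, or is a friend of a common almost-clique. Let $C$ be an almost-clique of which $y$ is a friend. At least $\Delta/\lambda$ of the counted edges go to $C$, and by \eqref{eq:core} they reach at most $2\tau\lambda$ nodes outside the cores. The friends of $C$ add at most $\tau\lambda$ neighbors. Since $3\tau\lambda\le\Delta/(2\lambda)$, each such $C$ lowers the count by at least $\Delta/(2\lambda)$.
\end{proof}

\paragraph{Implementation.}
In the steps below, a node is offered a color $c$ only if each of its vertices $v$ is watched or has $c\in\Pi(v)$. Consider an edge of $G$ whose endpoints are both offered $c$. Either it lies inside an almost-clique, or it has a watched endpoint, or $c$ lies in both sets $\Pi$. In the last two cases the edge was stored. Membership in almost-cliques and friendship are known. So we can test the availability of every offered color from the stored data. The analysis can therefore treat $G^*$ as known, and reveal each list or palette only when it is first used.

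\subsection{Step 2: Coloring the Sparse Vertices}
Let $H$ be the subgraph of $G$ induced by the outside vertices that are not friends. It is also an induced subgraph of $G^*$. A vertex of $H$ keeps its trial color if that color lies in $[q]$ and no neighbor in $H$ tried it. We then visit the uncolored vertices of $H$ in order of decreasing rank, breaking ties by name. Each takes an available color from its list.

The following is the usual slack-generation estimate. We include a short proof.

\begin{lemma}\label{lem:slack}
If $N_H(v)$ contains at least $\sigma\Delta/2$ anti-edges, then w.h.p.\ at least $2s$ colors are each kept by two vertices of $N_H(v)$.
\end{lemma}
\begin{proof}
Let $W$ be the set of these anti-edges. Sum, over the vertices that try a color, the number of pairs of $W$ containing them. The terms are independent and at most $\Delta$, and the sum has mean $|W|/10$. By Lemma~\ref{lem:chernoff}, w.h.p.\ at least half of the pairs in $W$ have no endpoint that tries a color.

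Now reveal, for $c=1,\dots,q$ in turn, which vertices try $c$. Put $\pi=1/(20(\Delta+1))$. Given the past, the vertices that have not yet tried a color try $c$ independently, each with probability in $[\pi,2\pi]$. Take a pair $\{u,w\}\in W$ of such vertices. Consider the event that $u$ and $w$ are the only vertices of $N_H(v)\cup N_H(u)\cup N_H(w)$ that try $c$. It has conditional probability at least $\pi^2(1-6\Delta\pi)\ge\pi^2/2$, and it implies that both keep $c$. For a fixed $c$, these events are disjoint.

Let $X_c$ indicate that one of them occurs. On the event of the first paragraph, the conditional means of the $X_c$ sum to at least $q\cdot(\sigma\Delta/4)\cdot\pi^2/2\ge25s$. Lemma~\ref{lem:chernoff} completes the proof.
\end{proof}

\begin{lemma}
W.h.p., Step 2 colors all of $H$.
\end{lemma}
\begin{proof}
Fix a vertex $v$ and let $D=\deg_H(v)$. When $v$ is visited, the number of colors available to it is at least $q-D$, plus the number of repeated colors in $N_H(v)$, plus the number of uncolored vertices in $N_H(v)$. We claim that w.h.p.\ over the trial colors and ranks, this is at least $\max\{s,t_v\}/5$.

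If $D\le\Delta-\sigma/2$, then $q-D\ge s$. Otherwise, by (D1), $N_H(v)$ contains at least $\binom D2-\binom\Delta2+\sigma\Delta\ge\sigma\Delta/2$ anti-edges, and Lemma~\ref{lem:slack} applies. In both cases the first two terms add up to at least $s$. This proves the claim when $t_v\le s$.

Suppose that $t_v>s$. If $D\le\Delta/2$, then $q-D\ge t_v/5$. Otherwise, count the neighbors that try no color and have smaller rank; they are all still uncolored. This count is binomial with mean at least $0.4t_v$, so w.h.p.\ it is at least $t_v/5$. The claim follows.

Given the trial colors and ranks, $L(v)$ is independent of the earlier choices. It includes each color with probability $\lambda^2/\max\{s,t_v\}$, so it misses all available colors with probability at most $e^{-\lambda^2/5}$.
\end{proof}

\subsection{Step 3: Coloring the Free Giants}
Visit the free giants one at a time, and give each a uniformly random available color. By Lemma~\ref{lem:degree}, a free giant has at most $\Delta-\kappa s$ colored foreign neighbors. At most $2\tau$ nodes of its own almost-clique are colored. So at least $\kappa s-s-2\tau\ge\kappa s/2$ colors are available. Given the past, a free giant therefore receives any fixed color with probability at most $2/(\kappa s)$.

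\subsection{Step 4: Coloring the Ordinary Classes}
The almost-cliques take turns. At the start of the turn of $C$, let $\Lambda_y$ be the set of colors available to an ordinary class $y\subseteq C$. Lemma~\ref{lem:degree} gives $|\Lambda_y|\ge q-0.99\Delta-2\tau\ge\Delta/200$.

Now reveal $P_C$. The size of $\Lambda_y\cap P_C$ is a sum of independent terms, one per block, each at most $s$. Its mean is at least $\lambda^2s/200$. So w.h.p.\ $|\Lambda_y\cap P_C|\ge\lambda^2s/400$ for every such $y$; if this fails, the algorithm stops.

Color the ordinary classes of $C$ one at a time, each with a uniformly random available color of $P_C$. Each has at least $\lambda^2s/400-2\tau\ge\lambda^2s/500$ choices. Hence, given the past at the start of the turn, $y$ receives any fixed color with probability at most
\[
\frac{\lambda^2}{s}\cdot\frac{500}{\lambda^2s}=\frac{500}{\Delta}\le\frac2{\kappa s}.
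\]

\subsection{Step 5: Coloring the Remaining Friends and the Couples}
The uncolored nodes outside the cores are now the couples and the single-vertex friends. Visit them one at a time. A single vertex takes an available color from its own list. A couple takes one from the list of its partner, which is allowed because its other vertices are watched.

By Lemma~\ref{lem:degree}, an outside vertex that is a friend has at least $q-\Delta+\Delta/(2\lambda)\ge\Delta/(3\lambda)$ available colors. By the same lemma and \eqref{eq:core}, the other nodes have at least $q-0.51\Delta-4\tau\lambda\ge\Delta/(3\lambda)$. None of these lists has been used before, so each node fails with probability at most $e^{-\lambda/3}$.

\subsection{Step 6: Coloring the Cores}
We color the cores one at a time, giving each vertex a color from its own list. The next lemma bounds how much of a core a single color can block.

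\begin{lemma}\label{lem:block}
Fix an almost-clique $C$ and a color $c$. Consider the nodes $y$ that do not belong to $C$, are not friends of $C$, and receive $c$ at some time during the algorithm. W.h.p., their weights $w_C(y)$ sum to at most $\delta\Delta/4$.
\end{lemma}
\begin{proof}
By \eqref{eq:friend}, each of these weights is at most $3\Delta/\lambda$.

A node $y$ colored in Step 2, 5 or 6 uses a color from $L^+(v_y)$, for a vertex $v_y\in y$ determined in Step~1. So these nodes contribute at most $\sum_yw_C(y)\mathbf 1[c\in L^+(v_y)]$, where $y$ ranges over the non-friends of these kinds. The terms are independent. By \eqref{eq:list}, the mean is at most $2\tau\lambda^2\ln\Delta\le\delta\Delta/16$.

For Steps 3 and 4, treat each free giant, and each turn of an almost-clique, as one step of a filtration. In each step at most one node receives $c$, so the increments are at most $3\Delta/\lambda$. The conditional means sum to at most $\tau\Delta\cdot2/(\kappa s)\le\delta\Delta/16$.

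By Lemma~\ref{lem:chernoff}, each of the two contributions exceeds $\delta\Delta/8$ with probability $e^{-\Omega(\lambda)}$.
\end{proof}

\begin{lemma}\label{lem:cores}
W.h.p., Step 6 colors every core.
\end{lemma}
\begin{proof}
Consider the turn of $C$, and let $N=|Q_C|$. By (D2) and \eqref{eq:core}, $N=(1+o(1))\Delta$. At most $q$ nodes belong to $C$, so we can choose a set $K\subseteq[q]$ of $N$ colors used by none of them. Let $\Gamma$ be the bipartite graph that joins $v\in Q_C$ to $c\in K$ when $c$ is available to $v$. Core vertices are not friends, so each non-edge of $\Gamma$ is caused by an edge of $G$ leaving $C$. By (D2) and (D3), $\Gamma$ has at most $\tau\Delta$ non-edges, and every core vertex has degree at least $N-\Delta/1000$.

Now fix $c\in K$. At most one friend $y$ of $C$ has color $c$. At least $\delta\Delta$ vertices of $C$ have no neighbor in $y$. Indeed, this is (D4) if $y$ is a single vertex. Otherwise it holds because $w_C(y)\le0.99\Delta$: for a free giant, $w_C(y)\le\Delta/2$, and for the other kinds we use the table. By Lemma~\ref{lem:block} and \eqref{eq:core}, w.h.p.\ $c$ has degree at least $\delta\Delta-\delta\Delta/4-2\tau\lambda\ge\delta\Delta/2$ in $\Gamma$.

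Condition on the ranks and on a past in which $\Gamma$ has minimum degree at least $\delta\Delta/2$. The lists of $Q_C$ have not been used yet. They retain the edges of $\Gamma$ independently, each with probability at least $\lambda^2/\Delta$. It suffices to find a perfect matching among the retained edges. If there is none, then by Hall's theorem there are nonempty sets $X\subseteq Q_C$ and $Y\subseteq K$ with $|X|+|Y|=N+1$ and no retained edge between them.

Let $m=\min\{|X|,|Y|\}$. We claim that $\Gamma$ has at least $m\delta\Delta/4$ edges between $X$ and $Y$. If $m\ge\delta\Delta/4$, it has at least $mN/2-\tau\Delta$, which is enough. Otherwise, the larger set omits only $m-1$ elements of its side. So each element of the smaller set has at least $\delta\Delta/2-m\ge\delta\Delta/4$ neighbors in the larger one.

For each $m$ there are at most $2N^{2m}$ pairs $(X,Y)$. The failure probability is thus at most $\sum_{m\ge1}2N^{2m}e^{-\delta\lambda^2m/4}=n^{-\omega(1)}$.
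\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
W.h.p., Steps 2--6 properly color $G^*$, and hence $G$, with $q\le\max\{\chi(G),\lceil\Delta-s+\kappa\rceil\}$ colors. The two passes store $\Ot(n)$ bits. The computation after the passes fits in the same space, since $G^*$ is never built explicitly and Step~6 uses only the retained edges.
\end{proof}

\section{Lower Bound Above the Threshold}\label{sec:lower}

In the set disjointness problem, Alice holds $\cA\subseteq U$, Bob holds $\cB\subseteq U$, and they must decide whether $\cA\cap\cB=\emptyset$. With error at most $1/3$, this takes $\Omega(|U|)$ bits of communication, for any number of rounds \cite{KS92,Raz92}.

Let $q=\Delta-k$, so $q\ge k$. Put
\begin{equation}\label{eq:theta}
\theta=(k+1)(k+2)-\Delta\ \ge\ k\,(k-\sqrt\Delta+1)\ \ge\ \sqrt\Delta .
\end{equation}
We first encode disjointness in a graph with a few vertices of large degree. We then remove these vertices using the following form of the gadget from \cite{EHK98}.

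\begin{lemma}\label{lem:hub}
For every $t\ge1$, there is a $q$-colorable graph with $1+t\Delta$ vertices and maximum degree $\Delta$, together with a set of \emph{ports}, such that:
\begin{enumerate}[label=(\roman*)]
\item all ports have the same color in every $q$-coloring;
\item the sum of $\Delta-\deg(u)$ over the ports $u$ equals $\Delta+t\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with one isolated port and perform the following operation $t$ times. Remove a port $u$. Add a $(q-1)$-clique, and $k+2$ new pairwise non-adjacent ports joined to the whole clique. Distribute the former edges of $u$ among the new ports, at most $k+1$ to each. This is possible because $\deg(u)\le\Delta\le(k+1)(k+2)$.

The clique vertices have degree $q-2+k+2=\Delta$, and the new ports have degree at most $\Delta$. In any $q$-coloring the new ports share a color, so together they behave as $u$ did. Conversely, any $q$-coloring of the old graph extends to the new one. The sum in (ii) loses $\Delta-\deg(u)$ and gains $(k+2)(k+1)-\deg(u)$, so it increases by $\theta$.
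\end{proof}

\paragraph{The Construction.}
Let $2^h$ be the largest power of two that is at most $q/4$, and let $2^b$ be the largest that is at most $k/16$. Then $b<h$. Write an $h$-bit string as $(\beta,u)$, where $u$ consists of its last $b$ bits. For an integer $g\ge1$, let $U$ be the set of tuples $(i,\beta,u,v)$ with $i\in[g]$, $\beta\in\{0,1\}^{h-b}$ and $u,v\in\{0,1\}^b$. Thus $|U|=g2^{h+b}=\Theta(g\Delta k)$.

The graph $G_0$ has an \emph{anchor} vertex $z$ and, for each $i\in[g]$, the following disjoint \emph{groups} of vertices.
\begin{itemize}
\item A group $X_i$ with one vertex $x_i(\beta,u)$ for each $h$-bit string. It also contains a vertex $\mathrm{left}_i$ if $i>1$, and a vertex $\mathrm{right}_i$ if $i<g$.
\item Groups $Y_i^A$ and $Y_i^B$ with vertices $y_i^A(\beta,v)$ and $y_i^B(\beta,v)$, one for each $h$-bit string.
\item For each $t\in[h]$, a group of two \emph{selectors} $r_i(t,0)$ and $r_i(t,1)$.
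\end{itemize}
Complete each group to a $q$-clique by adding new \emph{fillers}, and join every filler to $z$. Then add the following edges.
\begin{itemize}
\item Join $\mathrm{right}_i$ to $\mathrm{left}_{i+1}$ for each $i<g$.
\item Join $r_i(t,\xi)$ to each vertex of $Y_i^A\cup Y_i^B$ whose $t$-th bit differs from $\xi$. If $t\le h-b$, join it also to each $x_i(\beta,u)$ whose $t$-th bit differs from $\xi$.
\item Alice joins $x_i(\beta,u)$ to $y_i^A(\beta,v)$ whenever $(i,\beta,u,v)\notin\cA$.
\item Bob joins $x_i(\beta,u)$ to $y_i^B(\beta,v)$ whenever $(i,\beta,u,v)\notin\cB$.
\end{itemize}

\begin{lemma}\label{lem:gadget}
The graph $G_0$ is $q$-colorable if and only if $\cA\cap\cB\ne\emptyset$. Moreover, an element of $\cA\cap\cB$ can be read from any $q$-coloring without knowing $\cA$ or $\cB$.
\end{lemma}
\begin{proof}
In a $q$-coloring, call a vertex \emph{lit} if it has the color of $z$. Every $q$-clique has exactly one lit vertex, and fillers are not lit. So every group has exactly one lit vertex.

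Suppose that no vertex $x_i(\beta,u)$ is lit. Then, by induction on $i$, the vertex $\mathrm{right}_i$ is lit for each $i<g$, and $X_g$ has no lit vertex. This is impossible, so some $x_i(\beta,u)$ is lit. The lit selectors with index $i$ spell an $h$-bit string, which must have the form $(\beta,v)$. They force $y_i^A(\beta,v)$ and $y_i^B(\beta,v)$ to be lit. Neither can be adjacent to $x_i(\beta,u)$, so $(i,\beta,u,v)\in\cA\cap\cB$.

Conversely, let $(i,\beta,u,v)\in\cA\cap\cB$. Give color $1$ to $z$, to $x_i(\beta,u)$, to $\mathrm{right}_j$ for $j<i$, and to $\mathrm{left}_j$ for $j>i$. For every $j$, also give color $1$ to $y_j^A(\beta,v)$, to $y_j^B(\beta,v)$, and to the selectors with index $j$ that spell $(\beta,v)$. These vertices form an independent set that meets every group. Give the other selectors color $2$.

Each remaining group vertex has at most $2^h+2^{b+1}+2\le q-3$ neighbors that are neither fillers nor selectors. So these vertices can be colored greedily from $\{3,\dots,q\}$. Finally, the fillers take the colors missing from their cliques, which do not include color $1$.
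\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In $G_0$, the selectors have degree at most $2q$, and $z$ has degree at most $g(h+3)q$. Every other vertex has degree at most $q+2^{b+1}+h\le\Delta$.

Replace each selector by the graph of Lemma~\ref{lem:hub} with $t=\lceil2q/\theta\rceil$. Replace $z$ by the one with $t=\lceil g(h+3)q/\theta\rceil$. In each case, attach the edges of the replaced vertex to ports so that no degree exceeds $\Delta$, which (ii) allows. These edges do not depend on $\cA$ or $\cB$. The resulting graph $G$ has maximum degree $\Delta$. By (i), every $q$-coloring of $G$ yields one of $G_0$. The converse holds because the ports can be given any common color.

The graph $G$ has $O\bigl(g\Delta(1+\Delta/\theta)\log\Delta\bigr)$ vertices. By \eqref{eq:theta}, this is $o(\Delta^2)$ for $g=1$, and hence at most $n$. So we can choose $g=\Theta\bigl(n/(\Delta(1+\Delta/\theta)\log\Delta)\bigr)$ and pad with isolated vertices to reach exactly $n$. Using \eqref{eq:theta} and $k^2\ge\Delta$, we obtain
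\[
|U|=\Omega\left(\frac{nk\min\{1,\theta/\Delta\}}{\log\Delta}\right)=\Omega\left(\frac{n\,(k-\sqrt\Delta+1)}{\log\Delta}\right).
\]

Alice holds the fixed edges and her own edges, and Bob holds his. These edge sets are disjoint. The players simulate a $p$-pass algorithm with $S$ bits of memory by exchanging at most $2pS$ bits. By Lemma~\ref{lem:gadget}, a decision algorithm solves disjointness, so $pS=\Omega(|U|)$.

Now suppose that the algorithm only finds colorings of $q$-colorable graphs. The players run it regardless, halting it if it exceeds its pass or space bound. Bob tries to read an element of $U$ from the output. Using $O(\log n)$ further bits, they check whether this element lies in $\cA\cap\cB$, and they answer ``intersecting'' only if it does. This protocol never errs on disjoint sets, and it is correct with probability at least $2/3$ on intersecting sets. Hence $2pS+O(\log n)=\Omega(|U|)$, which gives the same bound.
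\end{proof}

\end{document}
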